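\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\renewenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\Box$\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sm}{\setminus}

\title{The approximability of uniquely restricted matchings in bipartite graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The approximability of uniquely restricted matchings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A matching is {\it uniquely restricted} if it is the only perfect matching of the subgraph induced by its vertices. Baste, Rautenbach, and Sau showed that a largest such matching can be approximated within $9/5$ in subcubic bipartite graphs, and within a ratio slightly above $\Delta-2$ in $C_4$-free bipartite graphs of maximum degree $\Delta$. They conjectured that $C_4$-freeness is not needed.
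We give two algorithms for all bipartite graphs. The first has ratio $(\Delta+1)/3+\varepsilon$. This proves the conjecture and lowers $9/5$ to $4/3+\varepsilon$. The second is randomized and has ratio $O(\Delta(\log\log\Delta)^2/\log\Delta)$.
We also show that this is optimal up to a polylogarithmic factor. Unless $\mathtt{NP}\subseteq\mathtt{BPP}$, every efficient algorithm has ratio $\Omega(\Delta/\log^3\Delta)$, and the Unique Games Conjecture raises this bound to $\Omega(\Delta/\log^2\Delta)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a large submatrix of a sparse matrix that can be permuted into triangular form with non-zero diagonal is a matching problem in a bipartite graph. It led Golumbic, Hirst, and Lewenstein~\cite{gohile} to the notion of a uniquely restricted matching. In this paper we ask how the approximability of the problem depends on the maximum degree.

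We begin with the notation. All graphs are finite and, unless stated otherwise, simple. We write $n(G)$ for the order of a graph $G$, and $N_G(X)$ or $N(X)$ for the set of vertices with a neighbor in $X$. For a weight function $w$, let $w(X)=\sum_{x\in X}w(x)$. A matching $M$ is {\it uniquely restricted} if the subgraph induced by its vertices has no other perfect matching, or equivalently, if there is no $M$-alternating cycle. The largest size of such a matching in $G$ is $\nu_{ur}(G)$. An algorithm has {\it ratio} $\rho$ if it returns a uniquely restricted matching of size at least $\nu_{ur}(G)/\rho$. A randomized algorithm has to do so with probability at least $1/2$.

The partite sets of a bipartite graph $G$ are called $A$ and $B$, and in an edge $ab$ we always have $a\in A$ and $b\in B$. A sequence $a_1b_1,\ldots,a_kb_k$ of edges is {\it triangular} if $a_i$ is not adjacent to $b_j$ whenever $i<j$. A set of edges is a uniquely restricted matching if and only if it has a triangular order. Indeed, the alternating cycles of a matching correspond to the directed cycles of the digraph on its edges in which $ab$ points to another edge $a'b'$ if $a'b\in E(G)$.

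In a list of vertices from $A$, an entry is {\it new} if it has a neighbor that is adjacent to no earlier entry. Matching every new entry to such a neighbor gives a triangular sequence. Hence, a list with $k$ new entries yields a uniquely restricted matching of size $k$.

\medskip

\noindent Computing $\nu_{ur}(G)$ is \texttt{NP}-hard for bipartite graphs~\cite{gohile}, while it takes polynomial time for interval graphs~\cite{frjaja}. Mishra~\cite{mi} proved \texttt{APX}-completeness for subcubic bipartite graphs and obtained ratio $2$ for cubic bipartite graphs. Baste, Rautenbach, and Sau~\cite{brs,brs2} obtained ratio $9/5$ for subcubic bipartite graphs, and ratio
$$\rho_\Delta=\frac{(\Delta-1)^3+(\Delta-2)}{(\Delta-1)^2+(\Delta-2)}>\Delta-2$$
for $C_4$-free bipartite graphs of maximum degree at most $\Delta\geq 3$. To our knowledge these ratios have not been improved; see~\cite{chsaze} for a recent overview. The same authors conjectured that $\rho_\Delta$ can be achieved for all bipartite graphs, and they asked for better ratios and for lower bounds in terms of $\Delta$.

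The problem has also been studied under the name of semi-induced matchings. In that setting, Chalermsook, Laekhanukit, and Nanongkai~\cite{cln} proved hardness of approximation within $\Delta^{1-\varepsilon}$ for every $\varepsilon>0$ and large $\Delta$.

\medskip

\noindent We prove three results. In Section~\ref{sec:local} we show that local search has ratio $(\Delta+1)/3+\varepsilon$ on all bipartite graphs of maximum degree at most $\Delta$. This is better than $\rho_\Delta$ for every $\Delta\geq 3$.

Section~\ref{sec:sublinear} contains our main result, a randomized algorithm with ratio
$$O\left(\frac{\Delta(\log\log\Delta)^2}{\log\Delta}\right).$$
It appears to be the first one whose ratio is $o(\Delta)$, and its running time is a fixed polynomial in $n(G)$, whatever the value of $\Delta$.

In Section~\ref{sec:hard} we raise the lower bound from $\Delta^{1-\varepsilon}$ to $\Omega(\Delta/\log^3\Delta)$. Under the Unique Games Conjecture, of which a proof has recently been announced~\cite{ugt}, we obtain $\Omega(\Delta/\log^2\Delta)$.

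The gap that remains is discussed in Section~\ref{sec:conclusions}.

\section{A $\left(\frac{\Delta+1}{3}+\varepsilon\right)$-approximation for bipartite graphs}\label{sec:local}

We use local search with exchanges of logarithmic size. This method is due to Berman and F\"urer~\cite{befu} for independent sets, and it was developed for set packing in~\cite{ha,cgm,cy}. The next lemma is a bounded-degree version of the counting argument of Cygan, Grandoni, and Mastrolilli~\cite{cgm}, and the first step of its proof comes from~\cite{befu}. We include the proof for completeness.

\begin{lemma}\label{lem:hall}
For all integers $\Delta\geq 2$ and $r\geq 1$, there is a constant $c$ with the following property. Let $n\geq 2$, and let $\Gamma$ be a bipartite graph of maximum degree at most $\Delta$ with partite sets $S$ and $O$, where $|S|\leq n$. If $|N_\Gamma(I)|\geq |I|$ for every $I\subseteq O$ with $|I|\leq c\ln n$, then
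$|O|\leq \left(\frac{\Delta+1}{3}+\frac1r\right)|S|$.
\end{lemma}
\begin{proof}
Let $d=\lceil\log_2n\rceil+2$ and $t=4rd$. Call a multigraph {\it dense} if its number of edges exceeds $1+1/r$ times its number of vertices. We first show that a dense multigraph of order at most $n$ has a subgraph with at most $t$ edges and with more edges than vertices.

Let $J$ be a minimal dense subgraph. Then $J$ is connected, has minimum degree at least $2$, and is not a cycle. It has no path consisting of $r$ vertices of degree $2$, since deleting them would remove at most $r+1$ edges. Suppressing the vertices of degree $2$ therefore yields a multigraph of minimum degree at least $3$, possibly with loops, in which every edge represents at most $r$ edges of $J$.

Consider a breadth-first search tree of this multigraph. If at most one non-tree edge were incident with vertices of depth less than $d$, then some branch at the root would contain no end of such an edge. This branch would have at least $2^{d-1}>n$ vertices of depth $d$. Hence there are two such edges. Together with the tree paths from their ends to the root, they form a subgraph with at most $4d$ edges and with more edges than vertices. The corresponding subgraph of $J$ is as required.

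Choose $c$ such that $c\ln n\geq t(\Delta+1)^r$ for all $n\geq 2$. We define induced subgraphs $\Gamma_i$ with partite sets $S_i$ and $O_i$, starting from $\Gamma_0=\Gamma$. Let $P_i$ be the set of vertices in $O_i$ of degree $1$ in $\Gamma_i$, and let $\Gamma_{i+1}$ arise by deleting $P_i$ and its neighbors. We claim that, for $0\leq i\leq r$,
\begin{equation}\label{eq:hall}
|N_{\Gamma_i}(I)|\geq |I|\quad\mbox{for every $I\subseteq O_i$ with $|I|\leq t(\Delta+1)^{r-i}$.}
\end{equation}
This holds for $i=0$. If it holds for some $i<r$, then the vertices in $P_i$ have distinct neighbors in $\Gamma_i$. Given $I\subseteq O_{i+1}$ of size at most $t(\Delta+1)^{r-i-1}$, let $P$ consist of the vertices in $P_i$ whose neighbor lies in $N_{\Gamma_i}(I)$. Then $|P|\leq\Delta|I|$, and so
$|N_{\Gamma_{i+1}}(I)|=|N_{\Gamma_i}(I\cup P)|-|P|\geq |I|$.
This proves (\ref{eq:hall}).

Step $i$ deletes exactly $|P_i|$ vertices from each side, so $|P_i|\leq |S|/r$ for some $i<r$. Regard the vertices of degree $2$ in $O_i$ as the edges of a multigraph on $S_i$. By (\ref{eq:hall}) and the first part of the proof, this multigraph is not dense. As no vertex in $O_i$ is isolated, counting the edges of $\Gamma_i$ gives
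$$3|O_i|\leq \Delta|S_i|+\left(1+\tfrac1r\right)|S_i|+2|P_i|\leq(\Delta+1)|S_i|+\tfrac3r|S|.$$
Since $|O|=|O_i|+|S|-|S_i|$ and $\Delta\geq 2$, the lemma follows.
\end{proof}

An edge can be joined to about $2\Delta$ edges of a matching. If we always insert edges at the end of a triangular order, however, then only one end of each edge causes conflicts. This allows us to apply Lemma~\ref{lem:hall} with degree $\Delta$.

\begin{theorem}\label{th:local}
Fix an integer $\Delta\geq 3$ and $\varepsilon>0$. There is a deterministic polynomial-time algorithm that, given a bipartite graph $G$ of maximum degree at most $\Delta$, returns a uniquely restricted matching $M$ with
$\nu_{ur}(G)\leq\left(\frac{\Delta+1}{3}+\varepsilon\right)|M|$.
\end{theorem}
\begin{proof}
Let $n=n(G)$, and let $c$ be given by Lemma~\ref{lem:hall} for $r=\lceil1/\varepsilon\rceil$. For a uniquely restricted matching $M$, let $\Gamma$ be the bipartite graph whose partite sets are disjoint copies of $M$ and $E(G)$, and in which $a'b'\in M$ is adjacent to $ab\in E(G)$ if $a'b\in E(G)$. An {\it improvement} is a uniquely restricted matching $I\subseteq E(G)$ with $|N_\Gamma(I)|<|I|\leq c\ln n$. In this case, a triangular order of $M\sm N_\Gamma(I)$ followed by a triangular order of $I$ is triangular. Thus $(M\sm N_\Gamma(I))\cup I$ is a uniquely restricted matching larger than $M$.

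The algorithm starts with $M=\emptyset$ and applies improvements until none exists, which takes at most $n$ steps. If $I$ is a minimal improvement, then $I\cup N_\Gamma(I)$ induces a connected subgraph of $\Gamma$. It is therefore the vertex set of a walk of length at most $4c\ln n$. Since $\Gamma$ has maximum degree at most $\Delta^2$, all such walks can be examined in polynomial time.

Let $M$ be the output, and let $O$ be a maximum uniquely restricted matching. As both are matchings, the subgraph of $\Gamma$ between $M$ and $O$ has maximum degree at most $\Delta$. No subset of $O$ is an improvement, so Lemma~\ref{lem:hall} gives the stated bound.
\end{proof}

For subcubic graphs the ratio is $4/3+\varepsilon$. For $\Delta\geq 4$ we have $(\Delta+1)/3<\Delta-2<\rho_\Delta$. Hence Theorem~\ref{th:local} proves the conjecture from~\cite{brs} for every $\Delta$.

\section{A sublinear approximation ratio for bipartite graphs}\label{sec:sublinear}

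The aim of this section is the following result.

\begin{theorem}\label{th:main}
There are a constant $c>0$ and a randomized algorithm with the following property. Given a bipartite graph $G$ of maximum degree $\Delta\geq 3$, the algorithm runs in time polynomial in $n(G)$ and returns, with probability at least $1/2$, a uniquely restricted matching of size at least
$$\frac{c\,\ln\Delta}{\Delta(\ln\ln\Delta)^2}\;\nu_{ur}(G).$$
\end{theorem}

The idea is to hide a random set of density about $1/\Delta$ in $B$, to test vertices of $A$ for having a hidden neighbor, and to list those that have none. If the outcome of a test is uncertain and turns out to be negative, then the tested vertex is a new entry of the list. Locating a hidden vertex requires about $\log\Delta$ bits of information, so a search with few tests should produce about $\log\Delta$ new entries per hidden vertex. In Lemma~\ref{lem:search} we design such a search, but with a stronger kind of test. In Lemma~\ref{lem:combine} we return to the simple tests by combining many independent searches.

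The optimum enters only through a fractional matching, which we obtain from a semidefinite relaxation of Lov\'asz--Schrijver type~\cite{losc}.

\begin{lemma}\label{lem:sdp}
Given a bipartite graph $G$ with at least one edge, one can compute in polynomial time non-negative rationals $(z_e)_{e\in E(G)}$ such that
\begin{enumerate}[(a)]
\item $\sum_{e\ni v}z_e\leq 1$ for every vertex $v$, and $\sum_ez_e\geq\nu_{ur}(G)/2$, and
\item for all $\gamma>0$, $w:B\to[0,\gamma]$, and $C\subseteq B$, the set $E'$ of edges $ab$ with $b\in C$ and $w(C\sm N(a))\leq\gamma$ satisfies $\sum_{ab\in E'}z_{ab}w(b)\leq 3\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct edges $ab$ and $a'b'$ {\it clash} if $ab',a'b\in E(G)$. We maximize $\sum_ez_e$ over all non-negative vectors $z$ and non-negative symmetric matrices $y$, indexed by $E(G)$, such that
\begin{itemize}
\item[$\bullet$] $y_{ee}=z_e$ for every edge $e$, and $y_{ef}=0$ whenever $e$ and $f$ clash,
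\item[$\bullet$] $\sum_{e\ni v}z_e\leq 1$ for every vertex $v$,
\item[$\bullet$] $\sum_{f\ni b}y_{ef}\leq z_e$ for every edge $e$ and every $b\in B$ not incident with $e$, and
\item[$\bullet$] $y-zz^{T}$ is positive semidefinite.
\end{itemize}
The incidence vector $z$ of a uniquely restricted matching is feasible together with $y=zz^T$. Let $\delta=1/(4|E(G)|)$. After eliminating the equations, the feasible region is bounded and contains a ball of inverse polynomial radius around the point in which all $z_e$ equal $\delta$ and all remaining $y_{ef}$ equal $\delta^2$. Hence the ellipsoid method~\cite{gls} finds a feasible rational solution whose value is within $1/2$ of the optimum. This solution satisfies (a).

Let $\Sigma$ be the sum in (b). If $e=ab$ and $f=a'b'$ are distinct edges in $E'$ with $y_{ef}>0$, then $b'\in C\sm N(a)$ or $b\in C\sm N(a')$. Therefore,
\begin{align*}
\Sigma^2&\leq\sum_{e=ab\in E'}\ \sum_{f=a'b'\in E'}w(b)w(b')y_{ef}\\
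&\leq\sum_{e=ab\in E'}w(b)\Bigg(w(b)z_e+2\sum_{b'\in C\sm N(a)}w(b')\sum_{f\ni b'}y_{ef}\Bigg)\leq 3\gamma\Sigma,
\end{align*}
which implies (b).
\end{proof}

For the next two lemmas, let $G$ be a bipartite graph of order $n$ and maximum degree $\Delta$ without isolated vertices. We assume throughout that $\Delta$ exceeds a sufficiently large absolute constant. Let $z$ be as in Lemma~\ref{lem:sdp}, and let
$$Z=\sum_ez_e,\qquad \ell=\lceil\ln\Delta\rceil,\qquad m=\frac{\ell Z}{\Delta},\qquad p=\frac1{2\Delta}.$$
Note that $|A|\geq Z$. We also assume that
\begin{equation}\label{eq:standing}
m\geq 1\qquad\mbox{and}\qquad |A|,|B|\leq\ell Z=m\Delta,
\end{equation}
since the other cases will be easy.

Let the random set $R$ contain every vertex of $B$ independently with probability $p$. A {\it query} is a pair $(u,a)$ of vertices of $A$ with a common neighbor, where $u=a$ is allowed. Its {\it answer} is $|N(u)\cap N(a)\cap R|$.

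The sampling argument and the reweighting in the next proof are adapted from Clarkson's algorithms for linear programming~\cite{cl}.

\begin{lemma}\label{lem:search}
There is a randomized polynomial-time procedure that accesses $R$ only through queries and has the following properties.
\begin{enumerate}[(a)]
\item It asks at most $3m\ell^8$ queries, none of them twice, and it asks $(u,u)$ before any other query of the form $(u,a)$.
\item It returns a set $F\subseteq B$ with $|F|\leq 2m\ell^8$. It may also return a uniquely restricted matching of size more than $m$, in which case the run is called {\em lucky}.
\item If a run is lucky with probability at most $n^{-2}$, then $\Ex|F\cap R|\geq m/(7\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\lceil m\ell^2\rceil$. Choose $u_1,\ldots,u_k$ independently and uniformly from $A$, let $A_0=\{u_1,\ldots,u_k\}$, and ask $(u,u)$ for every $u\in A_0$. If the list of those $u_i$ that are not in $N(R)$ has more than $m$ new entries, then stop and return the resulting matching and $F=\emptyset$.

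Otherwise, let $A_1$ be the set of vertices in $A_0$ with exactly one neighbor in $R$. Let $Y$ be the set of vertices in $B$ that have at most $\ell^4$ neighbors in $A_0$ and no neighbor in $A_0\sm N(R)$. Let $\gamma=\ell^{-8}$, and give every $b\in B$ the weight $w(b)=1/\Delta$. The set $Y$ and the weights will change. For $u\in A_1$, we write $C_u$ for the current set $Y\cap N(u)$. We perform $2\ell^3$ rounds, each consisting of three steps.

\begin{enumerate}[(1)]
\item As long as there are $u\in A_1$ and $a\in A$ such that $C_u\cap N(a)$ and $C_u\sm N(a)$ both have weight more than $\gamma$, ask $(u,a)$. Remove the first of these sets from $Y$ if the answer is $0$, and the second if the answer is $1$.

\item Call $a\in A$ {\it light} if $w(Y\cap N(a))\leq\ell^4\gamma=\ell^{-4}$. Let $L$ be the set of vertices in $Y$ with a light neighbor. If $w(L)>m\ell^{-4}$, then any list of all light vertices has more than $m$ new entries. In this case stop and return the resulting matching and $F=\emptyset$.

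\item For $u\in A_1$, let $E_u$ be the set of edges $ab$ with $b\in C_u$ and $w(C_u\sm N(a))\leq\gamma$. For $b\in B$, let
$$\psi(b)=\mathbf{1}[b\in L]+\sum_{u\in A_1}\ \sum_{a:\,ab\in E_u}z_{ab}.$$
Then replace every weight $w(b)$ with $\min\{\gamma,(1+\psi(b))w(b)\}$.
\end{enumerate}
After the last round, return $F=\{b\in B:w(b)=\gamma\}$.

\medskip

\noindent We first verify (a) and (b). Initially $w(B)\leq m$. By Lemma~\ref{lem:sdp}(b), one round increases $w(B)$ by at most $m\ell^{-4}+3\gamma k\leq 2m\ell^{-4}$. Hence $w(B)\leq 2m$ at all times, which implies (b). Weights never decrease, and every query in step (1) removes a set of weight more than $\gamma$ from $Y$. Thus there are at most $k+2m/\gamma\leq 3m\ell^8$ queries. Once $(u,a)$ has been asked in step (1), one of its two sets stays empty, so it is not asked again. This proves (a).

\medskip

\noindent Now suppose that a run is lucky with probability at most $n^{-2}$. Call an edge $ab$ {\it good} if
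\begin{enumerate}[(i)]
\item $b\in R$,
\item $b$ has at most $\ell^4$ neighbors in $A_0$, and
\item every neighbor of $a$ has a neighbor in $A_0\sm N(R\sm\{b\})$.
\end{enumerate}
Event (i) is independent of the pair of events (ii) and (iii). By Markov's inequality, (ii) fails with probability at most $k\Delta/(|A|\ell^4)\leq 2/\ell$.

To treat (iii), let $D_i$ be the set of vertices $a\in A\sm N(R)$ with
$$N(a)\not\subseteq N\big(\{u_1,\ldots,u_i\}\sm N(R)\big).$$
We have $D_0\supseteq\cdots\supseteq D_k$, and $u_i$ is a new entry of the initial list exactly if $u_i\in D_{i-1}$. The expected number of new entries of that list is therefore at least $k\,\Ex|D_k|/|A|$. It is also at most $m+n\cdot n^{-2}\leq 2m$. By (\ref{eq:standing}), we obtain $\Ex|D_k|\leq 2Z/\ell$. If (iii) fails, then $a\in N(R)$ or $a\in D_k$, and the former has probability at most $p\Delta=1/2$.

Let $g(b)$ be the sum of $z_{ab}$ over the good edges $ab$ at $b$. Since $z$ is a fractional matching, the above estimates give
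$$\Ex\sum_{b\in B}g(b)\geq p\left(Z-\frac{2Z}{\ell}-\frac Z2-\Ex|D_k|\right)\geq pZ\left(\frac12-\frac4\ell\right).$$
Let $R^+=\{b\in B:g(b)\geq\ell^{-2}\}$. As $g\leq 1$, and $g$ vanishes outside of $R$,
$$\Ex|R^+|\geq pZ\left(\frac12-\frac4\ell\right)-\frac{p|B|}{\ell^2}\geq\frac{pZ}{3}=\frac{m}{6\ell}.$$

We claim that $R^+\subseteq F$ in every run that is not lucky. Let $b\in R^+$. By (i) and (ii), the vertex $b$ belongs to $Y$ initially. Step (1) never removes a vertex of $R$, so $b$ stays in $Y$.

Consider step (3) of some round. If $b\in L$, then $\psi(b)\geq 1\geq g(b)$. Suppose that $b\notin L$, and let $ab$ be a good edge. By (iii), every $b'\in Y\cap N(a)$ has a neighbor $u\in A_0\sm N(R\sm\{b\})$. Since $b'\in Y$, we have $u\in N(R)$, and hence $N(u)\cap R=\{b\}$. It follows that
$$Y\cap N(a)\subseteq\bigcup_{u\in A_1\cap N(b)}C_u.$$
This union has at most $\ell^4$ terms, and $a$ is not light. Thus $w(C_u\cap N(a))>\gamma$ for some $u\in A_1\cap N(b)$. Step (1) has terminated, so $w(C_u\sm N(a))\leq\gamma$, that is, $ab\in E_u$. Summing over the good edges at $b$, we again get $\psi(b)\geq g(b)$.

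So $\psi(b)\geq\ell^{-2}$ in every round. Since $(1+\ell^{-2})^{2\ell^3}\geq e^\ell\geq\Delta$, the weight of $b$ reaches $\gamma$, which proves the claim. We conclude that
$\Ex|F\cap R|\geq\Ex|R^+|-n\cdot n^{-2}\geq m/(7\ell)$.
\end{proof}

The next proof uses the entropy $H$, the mutual information $I$, and the relative entropy $D(\cdot\,\|\,\cdot)$, all with natural logarithms~\cite{coth}. Adding up information over independent copies is familiar from direct sum arguments in communication complexity~\cite{bjks}. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. For $x\in[0,1]$,
\begin{equation}\label{eq:h}
h(x)\geq\ell^{-21}\quad\mbox{implies}\quad x\geq\frac{h(x)}{23\ln\ell}.
\end{equation}
Indeed, $h(x)\leq x\ln(e/x)$ first yields $x\geq\ell^{-22}$, and then it yields (\ref{eq:h}).

\begin{lemma}\label{lem:combine}
If the procedure of Lemma~\ref{lem:search} satisfies $\Ex|F\cap R|\geq m/(7\ell)$, then a uniquely restricted matching of expected size $\Omega(m/\ln^2\ell)$ can be computed in randomized polynomial time.
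\end{lemma}
\begin{proof}
Let $q=\ell^{12}$. We run the procedure $q$ times independently, with independent copies $R_1,\ldots,R_q$ of $R$. Let $X_i$ contain every element of $R_i$ independently with probability $1/q$, and let $X^*=X_1\cup\cdots\cup X_q$. We list the second components of all queries, run after run, in the order in which they were asked. We keep only those entries that have no neighbor in $X^*$, and we return the matching given by the new entries of the list of kept vertices.

For the analysis, we extend every run to exactly $K=\lceil3m\ell^8\rceil$ queries by adding dummy queries $(a^\circ,a^\circ)$, where $a^\circ$ is an auxiliary isolated vertex.

\paragraph{{\bf Step 1:}} One run reveals much information.\smallskip

\noindent Consider a single run, with sets $R$ and $X$ and with queries $(u_t,a_t)$ for $1\leq t\leq K$. Let $W$ consist of the set $R\sm X$ and the internal random choices of the procedure. Let
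$$\xi_t=\mathbf{1}[a_t\in N(X)]\quad\mbox{and}\quad\eta_t=|N(u_t)\cap N(a_t)\cap X|-\mathbf{1}[u_t\in N(X)]\,\xi_t.$$
Let $\Pi_t=(W,\xi_1,\eta_1,\ldots,\xi_{t-1},\eta_{t-1})$, and let $\pi_t=\Prb[\xi_t=1\mid\Pi_t]$.

By Lemma~\ref{lem:search}(a), we have $\mathbf{1}[u_t\in N(X)]=\xi_s$ for the query $(u_t,u_t)$ asked at some time $s\leq t$. By induction, $\Pi_t$ determines the first $t-1$ answers, and hence the $t$-th query. In the same way, $\Pi_{K+1}$ determines $F$. The chain rule gives
\begin{equation}\label{eq:upper}
I(X;F\mid W)\leq H(F\mid W)\leq\sum_{t=1}^K\Ex\, h(\pi_t)+\sum_{t=1}^KH(\eta_t).
\end{equation}

We bound the left-hand side from below. Given $W$, the set $X$ contains the vertices of $B$ independently, each with probability at most $2p/q=1/(q\Delta)$. We use the variational inequality
$D(\mu\,\|\,\mu_0)\geq\Ex_\mu f-\ln\Ex_{\mu_0}e^f$,
which is a consequence of Jensen's inequality. For fixed values of $W$ and $F$, let $\mu$ be the law of $X$ given both, let $\mu_0$ be its law given $W$ only, and let $f(X)=\frac\ell2|F\cap X|$. Then $\ln\Ex_{\mu_0}e^f\leq|F|e^{\ell/2}/(q\Delta)$. Since $\Ex|F\cap X|=\Ex|F\cap R|/q$, averaging yields
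\begin{equation}\label{eq:lower}
I(X;F\mid W)\geq\frac{m}{14q}-\frac{4m\ell^8}{q\sqrt\Delta}.
\end{equation}

Next we show that the $\eta_t$ contribute little. Call $a\in A$ {\it crowded} if it has more than $\ell$ neighbors in $R$. This has probability at most $1/\ell!\leq\Delta^{-4}$. A vertex of $A$ occurs in at most $2\Delta^2$ queries. By (\ref{eq:standing}), the expected number of queries with a crowded vertex is at most $2m/\Delta$.

If $\eta_t\neq0$, then $N(u_t)\cup N(a_t)$ contains two vertices of $X$. Condition on $R$ and on the internal choices, which fixes all queries. For a query without a crowded vertex, we then have $\eta_t\neq 0$ with probability at most $\binom{2\ell}{2}q^{-2}$. Hence the average $\delta$ of $\Prb[\eta_t\neq0]$ over $t$ is at most $2\ell^2/q^2+1/\Delta\leq 3\ell^{-22}$. As $\eta_t$ takes at most $\Delta$ non-zero values and $h$ is concave,
\begin{equation}\label{eq:errors}
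\sum_{t=1}^KH(\eta_t)\leq K\big(h(\delta)+\delta\ln\Delta\big)=O\left(\frac{m}{q\ell}\right).
\end{equation}

By (\ref{eq:upper}), (\ref{eq:lower}), and (\ref{eq:errors}), we have $\sum_t\Ex\, h(\pi_t)\geq m/(15q)$. Let
$$\theta=\frac1K\sum_{t=1}^K\Ex\min\{\pi_t,1-\pi_t\}.$$
Concavity gives $h(\theta)\geq m/(15qK)\geq1/(60\ell^{20})$, and so (\ref{eq:h}) implies
\begin{equation}\label{eq:theta}
\theta\geq\frac{m}{345\,qK\ln\ell}\geq 4\ell^{-21}.
\end{equation}

\paragraph{{\bf Step 2:}} The information yields new entries.\smallskip

\noindent We now number the queries of all runs consecutively from $1$ to $qK$. The variables $a_t$, $\xi_t$, $\eta_t$, and $\pi_t$ are defined within the run that contains query $t$. From now on, $\Pi_t$ consists of $W_1,\ldots,W_q$ and of all $\xi_s$ and $\eta_s$ with $s<t$. The runs remain independent given $\Pi_t$, so we still have $\pi_t=\Prb[\xi_t=1\mid\Pi_t]$. Let $\chi_t=\mathbf{1}[a_t\in N(X^*)]$.

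Suppose that query $t$ belongs to run $i$, and let $\beta_t$ be the indicator of the event that $a_t$ has no neighbor in $\bigcup_{j\neq i}X_j$. Given $\Pi_t$, the event $\chi_t=0$ has probability $(1-\pi_t)\Ex[\beta_t\mid\Pi_t]$, and it forces $\xi_t=0$. The resulting law of $\xi_t$ has relative entropy $\ln\frac1{1-\pi_t}\geq\pi_t$ with respect to its law given $\Pi_t$. Therefore,
$$I(\xi_t;\chi_t\mid\Pi_t)\geq\Ex\big[\beta_t\,\pi_t(1-\pi_t)\big].$$
The variables $a_t$ and $\pi_t$ depend only on run $i$. Given this run, $\beta_t=0$ has probability at most $(q-1)\Delta p/q<1/2$. Since $x(1-x)\geq\frac12\min\{x,1-x\}$, we obtain
\begin{equation}\label{eq:advantage}
\sum_{t=1}^{qK}I(\xi_t;\chi_t\mid\Pi_t)\geq\frac{qK\theta}{4}.
\end{equation}

Let $\Pi_t'=(\Pi_t,\chi_1,\ldots,\chi_{t-1})$. Given $W_1,\ldots,W_q$, the entropy of the sequence $(\xi_t,\eta_t)_t$ is at most that of $(\chi_t,\xi_t,\eta_t)_t$. We expand both by the chain rule and drop some conditions on the right-hand side:
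\begin{multline*}
\sum_t\Big(H(\xi_t\mid\Pi_t)+H(\eta_t\mid\Pi_t,\xi_t)\Big)\\
\leq\sum_t\Big(H(\chi_t\mid\Pi'_t)+H(\xi_t\mid\Pi_t,\chi_t)+H(\eta_t\mid\Pi_t,\xi_t)\Big).
\end{multline*}
Equivalently,
\begin{equation}\label{eq:chain}
\sum_tI(\xi_t;\chi_t\mid\Pi_t)\leq\sum_tH(\chi_t\mid\Pi'_t).
\end{equation}

Let $\sigma_t$ be the indicator of the event that $a_t$ is kept and is a new entry of the list of kept vertices. The returned matching has size $\sum_t\sigma_t$. Note that $\Pi'_t$ determines $a_t$ and all earlier kept vertices. If every neighbor of $a_t$ is adjacent to an earlier kept vertex, then none of these neighbors is in $X^*$, and so $\chi_t=0$. Otherwise, $\chi_t=1-\sigma_t$. Thus $\chi_t$ is a function of $\Pi'_t$ and $\sigma_t$, and $H(\chi_t\mid\Pi'_t)\leq h(\Ex\sigma_t)$.

Let $\bar\sigma$ be the average of $\Ex\sigma_t$ over $t$. By (\ref{eq:advantage}), (\ref{eq:chain}), and concavity, $h(\bar\sigma)\geq\theta/4$. Finally, (\ref{eq:h}) and (\ref{eq:theta}) give
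$$\Ex\sum_t\sigma_t=qK\bar\sigma\geq\frac{qK\theta}{92\ln\ell}\geq\frac{m}{92\cdot345\,\ln^2\ell},$$
as required.
\end{proof}

It remains to put the lemmas together.

\medskip

\begin{proof}[Proof of Theorem~\ref{th:main}]
Delete all isolated vertices. A list of all vertices of $A$ has at least $|B|/\Delta$ new entries. By symmetry, we can therefore find a uniquely restricted matching of size at least $\max\{|A|,|B|\}/\Delta\geq\nu_{ur}(G)/\Delta$. If $c$ is small enough, this settles the case that $\Delta$ is below any given constant.

So let $\Delta$ be large, and compute $z$ by Lemma~\ref{lem:sdp}. Since $m\geq\nu_{ur}(G)\ln\Delta/(2\Delta)$, it suffices to find a uniquely restricted matching of size $\Omega(m/\ln^2\ell)$. If (\ref{eq:standing}) fails, then a single edge or the matching just described has size more than $m$.

Otherwise, we run each of the algorithms of Lemmas~\ref{lem:search} and~\ref{lem:combine} independently $n^3$ times, generating the random sets ourselves, and we return the largest matching found. If a run is lucky with probability more than $n^{-2}$, then one of the runs is lucky with probability at least $1-e^{-n}$. If not, then Lemma~\ref{lem:combine} applies. It gives a matching whose size is at most $n$ and has mean $s=\Omega(m/\ln^2\ell)$. This size is at least $s/2$ with probability at least $s/(2n)$, which is at least $n^{-2}$ because $m\geq 1$ and $n\geq\Delta$. So we again succeed with probability at least $1-e^{-n}$.
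\end{proof}

\section{Lower bounds on the approximation ratio}\label{sec:hard}

Our last result shows that only a polylogarithmic factor can be saved over the trivial ratio $\Delta$.

\begin{theorem}\label{th:hard}
Suppose that $\mathtt{NP}\not\subseteq\mathtt{BPP}$. There is a constant $c>0$ such that, for every sufficiently large $\Delta$, no randomized polynomial-time algorithm has ratio $c\Delta/\ln^3\Delta$ on bipartite graphs of maximum degree at most $\Delta$. If the Unique Games Conjecture holds, then the same is true for the ratio $c\Delta/\ln^2\Delta$.
\end{theorem}

A {\it precedence system of width $k$} consists of a finite set $V$ and an explicitly given probability distribution on pairs $(P,Q)$ of disjoint $k$-subsets of $V$. A linear order of $V$ {\it satisfies} $(P,Q)$ if all of $P$ precedes all of $Q$. The {\it value} of the system is the maximum, over all linear orders, of the probability that the random pair is satisfied.

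The reduction follows the usual pattern of a conflict graph on constraints~\cite{fglss} and degree reduction by sampling~\cite{tr}. There are too many linear orders for a direct union bound, so we use the double sampling method of Vapnik and Chervonenkis~\cite{vach}.

\begin{lemma}\label{lem:reduction}
Fix a sufficiently large integer $\Delta$, a positive integer $k\leq5\log_2\Delta$, and $\alpha>0$. There is a randomized polynomial-time algorithm that turns a precedence system of width $k$ on a sufficiently large set $V$ into a bipartite graph $G$ of maximum degree at most $\Delta$ such that, with probability at least $3/4$,
\begin{enumerate}[(a)]
\item if the value is at least $\alpha$, then $\nu_{ur}(G)\geq\alpha\Delta|V|/(400k)$, and
\item if the value is at most $2/\Delta^2$, then $\nu_{ur}(G)\leq12k|V|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in V$, let $p_x=\Prb[x\in P\cup Q]$, and create $\lceil p_x|V|\rceil$ copies of $x$. There are at most $(2k+1)|V|$ copies in total. Add unused elements to obtain a set $U$ of size $u=3k|V|$. A {\it lifted pair} is generated by drawing a pair from the system and replacing each of its elements with an independent uniformly random copy. A given element of $U$ occurs in a lifted pair with probability at most $1/|V|$.

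Let $s=\lfloor\Delta/(100k)\rfloor\,|V|$, and draw independent lifted pairs $(P_i,Q_i)$ for $1\leq i\leq s$. Form the bipartite graph on $a_1,\ldots,a_s$ and $b_1,\ldots,b_s$ in which $a_i$ is adjacent to $b_j$ if $i=j$ or $P_i\cap Q_j\neq\emptyset$. Call $i$ {\it overloaded} if $a_i$ or $b_i$ has degree more than $\Delta$. We obtain $G$ by deleting $a_i$ and $b_i$ for every overloaded $i$.

\paragraph{{\bf Case 1:}} The value $\alpha'$ is at least $\alpha$.\smallskip

\noindent Take an optimal order of $V$, and order $U$ by replacing every element with its copies. Each lifted pair is satisfied with probability $\alpha'$. As $|V|$ is large, Chebyshev's inequality shows that at least $3\alpha's/4$ pairs are satisfied with probability at least $0.9$.

Given $(P_i,Q_i)$, the expected number of neighbors of $a_i$ other than $b_i$ is at most $ks/|V|\leq\Delta/100$, and the same holds with $a_i$ and $b_i$ exchanged. So $i$ is overloaded with conditional probability at most $1/50$. By Markov's inequality, with probability at least $0.92$, at most $\alpha's/4$ satisfied pairs have an overloaded index.

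If both events occur, then at least $\alpha s/2\geq\alpha\Delta|V|/(400k)$ satisfied pairs remain. Sort them by the last element of $P_i$. If $i$ comes before $j$, then all of $P_i$ precedes all of $Q_j$, and so $a_i$ is not adjacent to $b_j$. Hence the corresponding edges $a_ib_i$ form a triangular sequence.

\paragraph{{\bf Case 2:}} The value is at most $2/\Delta^2$.\smallskip

\noindent A lifted pair can also be generated by first choosing one random copy of every $x$ with $p_x>0$, and then drawing the pair. Hence every order of $U$ satisfies a lifted pair with probability at most $2/\Delta^2$. Let $\mathcal{E}$ be the event that some order of $U$ satisfies at least $3u$ of the $s$ sampled pairs.

To bound $\Prb[\mathcal{E}]$, draw $(\Delta-1)s$ additional lifted pairs. A fixed order satisfies at most $2s/\Delta\leq u$ of them in expectation. So, with probability at least $\Prb[\mathcal{E}]/2$, some order satisfies at least $3u$ original pairs and at most $3u$ additional pairs.

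Equivalently, we may first draw all $\Delta s$ pairs, and then declare $s$ of them, chosen uniformly at random, to be original. Fix the $\Delta s$ pairs, and consider the graph on $U$ that joins all of $P$ to all of $Q$ for each of them. Its average degree is at most $2k^2\Delta s/u\leq\Delta^2-1$. The set $S$ of pairs satisfied by an order depends only on the acyclic orientation that the order induces on this graph. An acyclic orientation is determined by its out-degrees, as one sees by repeatedly removing a sink. By the inequality of arithmetic and geometric means, there are at most $\prod_{x\in U}(\deg(x)+1)\leq\Delta^{2u}$ possible sets $S$.

For a fixed $S$, the event above requires at least $j=\max\{3u,\lceil|S|/2\rceil\}$ members of $S$ to be original. This has probability at most $2^{|S|}\Delta^{-j}\leq(4/\Delta)^{3u}$. Therefore,
$$\Prb[\mathcal{E}]\leq2\Delta^{2u}(4/\Delta)^{3u}=2(64/\Delta)^u\leq 1/4.$$

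Suppose that $\mathcal{E}$ does not occur, and consider a triangular sequence in $G$. For each of its edges $a_ib_j$ with $i\neq j$, choose an element of $P_i\cap Q_j$. This element lies in no set $P_{i'}$ for which $a_{i'}$ occurs earlier in the sequence. Hence the chosen elements are distinct, and there are at most $u$ such edges.

Let $a_{i_1}b_{i_1},\ldots,a_{i_t}b_{i_t}$ be the other edges, in triangular order. Order $U$ by starting with $P_{i_1}$, continuing with the remaining elements of $P_{i_2}$, and so on. Since $Q_{i_r}$ is disjoint from $P_{i_1}\cup\cdots\cup P_{i_r}$ for every $r$, this order satisfies all $t$ pairs. Thus $t<3u$, and $\nu_{ur}(G)\leq4u=12k|V|$.
\end{proof}

We combine Lemma~\ref{lem:reduction} with two known hardness results. In both, $\eta>0$ is an arbitrarily small constant, and the constraints may be weighted.
\begin{itemize}
\item[$\bullet$] {\it Chan~\cite{ch}, for the Hadamard predicate.} Let $k+1\geq 4$ be a power of two. Consider Boolean constraints, each of which involves $k$ variables and has $k+1$ satisfying assignments. It is \texttt{NP}-hard to distinguish whether a $1-\eta$ fraction of the constraints can be satisfied, or at most a $(k+1)2^{-k}+\eta$ fraction.
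\item[$\bullet$] {\it Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar~\cite{ghmrc}.} Fix an ordering constraint of constant arity that a random order satisfies with probability $\varrho\in(0,1)$. Under the Unique Games Conjecture, it is \texttt{NP}-hard to distinguish, for a system of such constraints, whether some linear order satisfies a $1-\eta$ fraction, or every linear order satisfies at most a $\varrho+\eta$ fraction.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Choose $k$ such that $k+1$ is a power of two and $2\log_2\Delta\leq k\leq5\log_2\Delta$. Let $\eta=2^{-k}$, so that $2^{-k}+\eta\leq2/\Delta^2$.

Given an instance of Chan's problem, let $V$ be the set of literals. Draw a random constraint and a uniformly random satisfying assignment of it. Let $P$ consist of the $k$ literals made true, and let $Q$ consist of their negations. A truth assignment gives a linear order by placing the true literals first. Conversely, a linear order gives a truth assignment in which a literal is true if it precedes its negation. Hence the value of this precedence system is $1/(k+1)$ times the largest satisfiable fraction of constraints. So it is \texttt{NP}-hard to distinguish value at least $\alpha=1/(2k+2)$ from value at most $2/\Delta^2$.

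A random order satisfies a pair $(P,Q)$ with probability $\binom{2k}{k}^{-1}\leq2^{-k}$. Under the Unique Games Conjecture, the second result therefore gives the same hardness with $\alpha=1/2$.

In both cases we can make $V$ large by adding unused elements. The two bounds in Lemma~\ref{lem:reduction} differ by the factor $\alpha\Delta/(4800k^2)$. A polynomial-time algorithm with a smaller ratio, repeated a constant number of times, would thus solve an \texttt{NP}-hard problem with bounded error. Since $k=\Theta(\log\Delta)$, both statements follow.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

We have not determined the exact order of the best ratio. Under the assumptions of Theorem~\ref{th:hard}, it lies between $\Omega(\Delta/\log^2\Delta)$ and $O(\Delta(\log\log\Delta)^2/\log\Delta)$, and closing this gap is the main open problem. The two factors $\log\log\Delta$ come from the two uses of (\ref{eq:h}), and we expect that they can be avoided. We also do not know whether Theorem~\ref{th:main} can be derandomized or extended to non-bipartite graphs, or whether a ratio below $4/3$ is possible for subcubic bipartite graphs.

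\begin{thebibliography}{99}

\bibitem{bjks} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. {\it J. Comput. Syst. Sci.}, 68:702--732, 2004.

\bibitem{brs} J.~Baste, D.~Rautenbach, and I.~Sau. Uniquely restricted matchings and edge colorings. In {\it Proc. WG 2017}, LNCS 10520, pages 100--112. arXiv:1611.06815.

\bibitem{brs2} J.~Baste, D.~Rautenbach, and I.~Sau. Approximating maximum uniquely restricted matchings in bipartite graphs. {\it Discrete Appl. Math.}, 267:30--40, 2019.

\bibitem{befu} P.~Berman and M.~F\"urer. Approximating maximum independent set in bounded degree graphs. In {\it Proc. SODA}, 1994.

\bibitem{cln} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. In {\it Proc. FOCS}, 2013. arXiv:1308.2617.

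\bibitem{ch} S.~O. Chan. Approximation resistance from pairwise-independent subgroups. {\it J. ACM}, 63(3), 2016.

\bibitem{chsaze} J.~Chaudhary, I.~Sau, and M.~Zehavi. A parameterized perspective on uniquely restricted matchings. arXiv:2508.12004, 2025.

\bibitem{cl} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\it J. ACM}, 42:488--499, 1995.

\bibitem{coth} T.~M. Cover and J.~A. Thomas. {\it Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{cy} M.~Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. In {\it Proc. FOCS}, 2013. arXiv:1304.1424.

\bibitem{cgm} M.~Cygan, F.~Grandoni, and M.~Mastrolilli. How to sell hyperedges: the hypermatching assignment problem. In {\it Proc. SODA}, 2013.

\bibitem{fglss} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. {\it J. ACM}, 43:268--292, 1996.

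\bibitem{frjaja} M.~C. Francis, D.~Jacob, and S.~Jana. Uniquely restricted matchings in interval graphs. {\it SIAM J. Discrete Math.}, 32:148--172, 2018.

\bibitem{gohile} M.~C. Golumbic, T.~Hirst, and M.~Lewenstein. Uniquely restricted matchings. {\it Algorithmica}, 31:139--154, 2001.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\it Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{ghmrc} V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar. Beating the random ordering is hard: every ordering CSP is approximation resistant. {\it SIAM J. Comput.}, 40:878--914, 2011.

\bibitem{ha} M.~M. Halld\'orsson. Approximating discrete collections via local improvements. In {\it Proc. SODA}, 1995.

\bibitem{losc} L.~Lov\'asz and A.~Schrijver. Cones of matrices and set-functions and 0--1 optimization. {\it SIAM J. Optim.}, 1:166--190, 1991.

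\bibitem{mi} S.~Mishra. On the maximum uniquely restricted matching for bipartite graphs. {\it Electron. Notes Discrete Math.}, 37:345--350, 2011.

\bibitem{ugt} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{tr} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. In {\it Proc. STOC}, 2001.

\bibitem{vach} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. {\it Theory Probab. Appl.}, 16:264--280, 1971.

\end{thebibliography}

\end{document}
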